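\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N_a}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathsf D}

\begin{document}

\title[The forced Boltzmann equation with hard and soft potentials]{Time-periodic and stationary solutions to the forced Boltzmann equation with hard and soft potentials in $\R^3$}
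\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation in $\R^3$ with a small external force that neither decays in time nor derives from a potential. Duan and Ni constructed time-periodic and stationary solutions for hard spheres and left the potentials $-3<\gamma<1$ open. We solve this problem in spaces with polynomial velocity weights. First, for all $-3<\gamma\le1$ we prove global well-posedness and stability, provided the force changes the velocity of a fast particle only by a small fraction during one mean free time. Second, we obtain unique, nonnegative and asymptotically stable time-periodic and stationary solutions. For forces that are small in $\dot B^{-3/2}_{2,\infty}\cap\dot H^3$, this covers arbitrary time dependence when $\gamma\ge-1$, time-periodic forces when $\gamma\ge-2$, and stationary forces for every $\gamma>-3$. Time-periodic forces are covered for every $\gamma>-3$ if they are also small in $L^1$ or have one small time derivative. Finally, we show that the thresholds $-1$ and $-2$ are sharp, and that the Gaussian bounds of the hard-sphere theory fail in the three settings when $\gamma<1$, $\gamma<0$ and $\gamma<-1$, respectively.
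\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and background}
A dilute gas in a given force field $E=E(t,x)$, with a source $S=S(t,x,v)$, is described by the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F)+S,\qquad (x,v)\in\R^3\times\R^3 .
\end{equation}
We use the symmetric form $Q(f,g)=Q^+(f,g)-\frac12(f\nu[g]+g\nu[f])$ of the collision operator, where
\[
Q^+(f,g)=\int_{\R^3}\!\int_{\mathbb S^2}Bf(v')g(v_*')\dd\sigma\dd v_*,\qquad
\nu[g]=\int_{\R^3}\!\int_{\mathbb S^2}Bg(v_*)\dd\sigma\dd v_*,
\]
$v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v_*'=v+v_*-v'$. The kernel is
\[
B=|v-v_*|^\gamma\, b\Big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\Big),\qquad -3<\gamma\le1,\qquad 0<b\le C .
\]
This is Grad's cutoff assumption written in the variable $\sigma$. Without loss of generality $b$ is even. Hard spheres correspond to $\gamma=1$ and constant $b$. We ask whether a small time-periodic or stationary force sustains a stable state of the same kind near the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

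Consider first the case $E=0$. Ukai \cite{U} and Ukai and Yang \cite{UY} constructed solutions driven by a time-periodic source, under a zero-mean condition in three dimensions. Without that condition the solution is expected to decay only like $|x|^{-1}$. Deguchi \cite{D1,D2} handled the same difficulty for compressible fluids by working in $\dot B^{1/2}_{2,\infty}$; for incompressible fluids, Yamazaki \cite{Y} had used weak Lebesgue spaces for this purpose. In the Besov framework, Lei, Liu, Zhang and Zhao \cite{LLZZ} treated periodic sources for all soft potentials, still with $E=0$.

We now turn to $E\ne0$. A stationary gradient force has an explicit Maxwellian equilibrium, whose stability was studied in \cite{UYZ,Kim}. For general time-periodic forces, Duan, Ukai, Yang and Zhao \cite{DUYZ} solved the problem in dimensions at least five. Duan and Ni \cite{DN} reached dimension three for hard spheres and forces that are small in the norm
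\begin{equation}\label{DNnorm}
\|E\|_{(N)}:=\sup_t\|E(t)\|_{\dot B^{-3/2}_{2,\infty}\cap\dot H^N}
\end{equation}
with $N\ge4$. Duan, Ni and Yang \cite{DNY} extended this to the hard-sphere Vlasov-Poisson-Boltzmann system. Duan, Li, Ni and Zhang \cite{DLNZ} treated the kinetic Fokker-Planck equation with both a force and a source.

The restriction to hard spheres has a simple origin. If $F=M+\sqrt Mg$, the force produces the term $\frac12E\cdot vg$, and the collision frequency $\nu:=\nu[M]\sim\langle v\rangle^\gamma$ dominates it only when $\gamma=1$. The cases $-3<\gamma<1$ are left as an open problem in \cite[Remark 1.5]{DN}. We show that the hard-sphere statements do not extend as they stand, and we determine exactly for which $\gamma$ they hold with polynomial velocity weights.

We therefore write $F=M+f$, and set $\cT=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$ and $\cL f=2Q(M,f)$. Then \eqref{BE} becomes
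\begin{equation}\label{PE}
\cT f=\cL f+Q(f,f)+E\cdot vM+S .
\end{equation}

\subsection{Main results}
Let $w_l=\langle v\rangle^l$ and
\[
\|f\|_{p,l}=\|w_lf\|_{L^p(\R^3_x\times\R^3_v)},\qquad |h|_l=\|w_lh\|_{L^1(\R^3_v)},\qquad \langle h,\phi\rangle=\int_{\R^3}h\phi\dd v .
\]
Let $\psi_0,\dots,\psi_4$ be a basis of ${\rm span}\{1,v,|v|^2\}$ that is orthonormal in $L^2(M{\rm d}v)$. Put $\bP h=\sum_i\langle h,\psi_i\rangle\psi_iM$ and $\bP^\perp=\mathbf I-\bP$. A hat denotes the Fourier transform in $x$. With $A_j=\{2^{j-1}<|\xi|\le2^j\}$, the low-frequency Besov seminorms are
\[
[f]_{s,l}=\sup_{j\le0}2^{js}\big\||\widehat f|_l\big\|_{L^2(A_j)},\qquad [f]_s=[f]_{s,0}.
\]
For functions with $|\widehat f|_2\in L^1_\xi+L^2_\xi$, we separate the low-frequency fluid part by
\[
\Pi=\mathbf 1_{\{|D_x|\le1\}}\bP,\qquad f^\flat=\Pi f,\qquad f^\sharp=f-f^\flat .
\]
Within this class, solutions and sources are measured by
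\begin{align*}
\|f\|_{\cX^s_k}&=[f^\flat]_s+\|f^\sharp\|_{2,k}+\|f\|_{\infty,2k},\\
\|H\|_{\cY^s_k}&=[\bP H]_{s-2}+[H]_{s-1,k-7}+\|H\|_{2,k+6}+\|\nu^{-1}H\|_{\infty,2k}.
\end{align*}
These norms require no differentiability in $x$ or $v$.

A \emph{flight of speed $\lambda\ge1$} is a $C^1$ curve $X:I\to\R^3$, defined on an interval of length at most $\lambda^{-\gamma}$, such that $|\dot X-v_0|\le\lambda/2$ for some fixed $v_0$ with $|v_0|=\lambda$. For a continuous force $E$ we set
\begin{gather*}
\mathfrak a(E)=\sup\Big\{\frac1\lambda\int_I|E(t,X(t))|\dd t:\ \lambda\ge1,\ X\text{ a flight of speed }\lambda\Big\},\\
\|E\|_{\cZ}=\sup_t\|E(t)\|_{\dot B^{-3/2}_{2,\infty}\cap L^2\cap W^{1,\infty}}+\mathfrak a(E).
\end{gather*}
Thus $\mathfrak a(E)$ bounds the relative change of velocity in one mean free time. In Theorems \ref{T1}--\ref{T3}, $\gamma\in(-3,1]$ is arbitrary and $k_0$ is a number that depends only on $B$.

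\begin{thm}[Global well-posedness]\label{T1}
Let $k\ge k_0$. There are $\delta_0>0$ and $C_0\ge1$ such that if
\[
\delta:=\|f_0\|_{\cX^{1/2}_k}+\|E\|_{\cZ}+\sup_t\|S(t)\|_{\cY^{1/2}_k}\le\delta_0,
\]
then \eqref{PE} has a solution on $[0,\infty)$ with $f(0)=f_0$ and $\sup_t\|f(t)\|_{\cX^{1/2}_k}\le C_0\delta$. It is the only solution for which this supremum is at most $C_0\delta_0$. If $M+f_0\ge0$ and $S\ge0$, then $M+f\ge0$.
\end{thm}

\begin{thm}[Uniform stability]\label{T2}
Let $k\ge k_0$ and $\frac12\le s<1$. There are $\delta_1,C_1>0$ with the following property. Let $\|E\|_{\cZ}\le\delta_1$, and let $f,g$ solve \eqref{PE} on $[0,\infty)$ with the same $E$ and $S$. If $\|f(t)\|_{\cX_k^{1/2}}\le\delta_1$ and $\|g(t)\|_{\cX_k^{1/2}}\le\delta_1$ for all $t$, then for $s-\frac32\le s_0\le s$,
\begin{equation}\label{stab}
\|(f-g)(t)\|_{\cX^s_k}\le C_1(1+t)^{-\frac{s-s_0}2}\|(f-g)(0)\|_{\cX^{s_0}_{k+3}} .
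\end{equation}
\end{thm}

\begin{thm}[Time-periodic and stationary solutions]\label{T3}
Let $k\ge k_0+3$ and $\frac12<s<1$. There is $\delta_2>0$ such that the following holds whenever $\delta:=\|E\|_{\cZ}+\sup_{t\in\R}\|S(t)\|_{\cY^{1/2}_k}\le\delta_2$.
\begin{itemize}
\item (Existence) Equation \eqref{PE} has exactly one solution $f_*$ on $\R$ with $\sup_t\|f_*(t)\|_{\cX^{1/2}_k}\le C_0\delta_2$, and this supremum is at most $C_0\delta$. If $E$ and $S$ are $T$-periodic, so is $f_*$. If they are independent of $t$, so is $f_*$. If $S\ge0$, then $M+f_*\ge0$.
\item (Stability) If $\|f_0\|_{\cX^{1/2}_k}\le\delta_2$, the solution of Theorem \ref{T1} satisfies
\[
\|(f-f_*)(t)\|_{\cX^s_{k-3}}=O\big((1+t)^{-\frac s2+\frac14}\big).
\]
If in addition $\langle f_0-f_*(0),\psi_i\rangle\in L^p(\R^3)$ for all $i$ and some $\frac32\le p\le2$, the rate improves to $(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)}$.
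\end{itemize}
\end{thm}

The next result shows when these theorems apply to the forces of \cite{DN}.

\begin{thm}[Admissible forces]\label{T4}
The following bounds hold, with $C_T$ depending on the period.
\begin{itemize}
\item[(i)] If $\gamma\ge-1$, then $\|E\|_\cZ\le C\|E\|_{(3)}$.
\item[(ii)] If $\gamma\ge-2$ and $E$ is $T$-periodic, then $\|E\|_\cZ\le C_T\|E\|_{(3)}$.
\item[(iii)] If $\gamma>-3$ and $E$ is independent of $t$, then $\|E\|_\cZ\le C\|E\|_{(3)}$.
\item[(iv)] If $\gamma>-3$ and $E$ is $T$-periodic, then
\[
\|E\|_\cZ\le C_T\|E\|_{(3)}+C_T\min\Big\{\sup_t\|E(t)\|_{L^1},\ \int_0^T\|\partial_tE\|_{H^2}\dd t\Big\}.
\]
\end{itemize}
\end{thm}

The ranges in (i) and (ii) cannot be enlarged. Fix $T>0$. We say that every force is of \emph{type $1$}, that $T$-periodic forces are of \emph{type $2$}, and that stationary forces are of \emph{type $3$}.

\begin{thm}[Sharpness]\label{T5}
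Let $S=0$, $m\in\{1,2,3\}$, $N\ge3$ and $\varepsilon>0$. There is a smooth force $E\in\mathcal C(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)$ of type $m$, with $\|E\|_{(N)}\le\varepsilon$, that has the following property. Let $F\ge0$ solve \eqref{BE} on $[0,\infty)$, and suppose that $F(0,x,v)\ge c>0$ for $|v|\le2$ and all $x$. When $m=2,3$, it suffices to assume this for large $|x|$.
\begin{itemize}
\item[(i)] If $\gamma<-m$, then $w_5F\notin L^\infty((0,\infty)\times\R^6)$.
\item[(ii)] If $\gamma<2-m$, then $e^{q|v|^2}F\notin L^\infty((0,\infty)\times\R^6)$ for every $q>0$.
\end{itemize}
\end{thm}

\begin{rem}
For forces that are small only in the norm \eqref{DNnorm}, the outcome is as follows.
\begin{center}
\begin{tabular}{l|c|c}
Force & Polynomial weights work exactly for & Gaussian weights fail for\\ \hline
general & $-1\le\gamma\le1$ & $\gamma<1$\\
time-periodic & $-2\le\gamma\le1$ & $\gamma<0$\\
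stationary & $-3<\gamma\le1$ & $\gamma<-1$
\end{tabular}
\end{center}
For $N\ge4$, a bound in the energy norm of \cite{DN} implies $F\le C\sqrt M$, by Sobolev embedding in $\R^6$. So the literal analogue of \cite[Theorem 1.1]{DN} is false for every $\gamma<1$, and that of \cite[Theorem 1.3]{DN} is false for every soft potential.
\end{rem}

\begin{rem}
Theorem \ref{T5} does not assume that $F-M$ is small. For $\gamma<-2$ it gives arbitrarily small periodic forces that admit no nonnegative periodic solution with $w_5F$ bounded and $F\to M$ uniformly as $|x|\to\infty$. It does not exclude solutions whose velocity decay holds only in an integral sense.
\end{rem}

\begin{rem}
For $\gamma\ge-1$ one has $\mathfrak a(E)\le\|E\|_{L^\infty}$. Hence, even for hard spheres, Theorem \ref{T3} lowers the local regularity required of the force from $H^4$ to Lipschitz, at the price of polynomial tails. We do not recover the whole range of decay exponents obtained for hard spheres in \cite{DN}.
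\end{rem}

\subsection{Strategy of the proofs}
We start from the low-frequency argument of \cite{DLNZ}, which builds on \cite{D1,D2,CDM}. There the Duhamel integral is estimated on each dyadic block separately. A bounded general source then costs two derivatives, and a bounded microscopic source costs one. The force term is split into an explicit macroscopic term and the velocity divergence of a microscopic field, so that no velocity derivative of the solution has to be propagated.

In \cite{DLNZ} that divergence is absorbed by the velocity diffusion. The cutoff operator has no diffusion, and we use Galilean invariance instead. The commutator of $\partial_{v_i}$ with $\cL-\ii v\cdot\xi$ is $2Q(\partial_{v_i}M,\cdot)-\ii\xi_i$. Its first part is microscopic and its second part carries a factor $\xi$. As a result, a velocity divergence affects the moments of the solution no more than a source without derivative does (Lemma \ref{Lmom}). This step may lose a fixed number of velocity weights, because only moments are estimated. That is why no spectral gap is needed.

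The weights are recovered along the exact characteristics. When $\gamma<-1$, the term $E\cdot\nabla_vw_l$ is not dominated pointwise by $\nu w_l$. The smallness of $\mathfrak a(E)$ restores this domination after integration over a mean free time (Lemma \ref{Lchar}). A particle of speed $\lambda$ flies for a time $\lambda^{-\gamma}$. In that time a force of type $1$, $2$ or $3$ can change its velocity by a small multiple of $\lambda^{-\gamma}$, $\lambda^{-\gamma/2}$ or $\lambda^{-(1+\gamma)/2}$. Comparison with $\lambda$ gives the thresholds $-1$, $-2$ and $-3$.

The remaining tools are known. We split $\cL$ in polynomially weighted spaces as in \cite{Caf,GMM,Cao,DLL}. High frequencies are handled by velocity averaging \cite{DL}, pointwise bounds by the $L^2$--$L^\infty$ method \cite{G10,Kim}, and periodic solutions by Serrin's method \cite{Se}. The counterexamples use the runaway effect, which is classical for the linear Boltzmann equation in a uniform field \cite{CP,FMP}. Our task there is to produce it with small forces that decay in space.

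\subsection{Outline of the paper}
Section \ref{S2} contains the estimates for the collision operator, the characteristics and the force-free semigroup. In Section \ref{S3} we prove a linear estimate and deduce Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S4}, Theorems \ref{T3} and \ref{T4} in Section \ref{S5}, and Theorem \ref{T5} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Notation and quoted results}
Unless stated otherwise, constants may depend on $B$ and on the indices of the norms. They never depend on time, on the force or on the solution, except in Section \ref{S6}. Convolution in time over $[0,t]$ is denoted by $*$. Given an integer $T_1\ge1$ and $0\le a\le\frac34$, we write
\[
\cN(y)=\sup_{0\le t\le T_1}(1+t)^ay(t).
\]

The characteristics solve $\dot X=V$, $\dot V=E(t,X)$. Their flow is bi-Lipschitz and preserves Lebesgue measure. By a solution we mean a distributional solution that is bounded in $\|\cdot\|_{\infty,5}$ locally in time. Equivalently, it satisfies the integrated equation along almost every characteristic, and this defines it for every $t$.

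We use the product laws \cite[Chapter 2]{BCD}
\begin{equation}\label{prod}
\dot B^{1/2}_{2,\infty}\cdot\dot B^{s}_{2,\infty}\hookrightarrow\dot B^{s-1}_{2,\infty}\quad(\tfrac12\le s<1),\qquad
\dot B^{3/2}_{2,1}\cdot\dot B^{-3/2}_{2,\infty}\hookrightarrow\dot B^{-3/2}_{2,\infty}.
\end{equation}
If $f^\flat=\sum U_i(x)\psi_iM$ and $\frac12\le s<1$, summation over $j\le0$ gives
\begin{equation}\label{flat}
\|U\|_{\dot B^s_{2,\infty}\cap\dot B^{3/2}_{2,1}}+\|\nabla U\|_{L^2}+\|U\|_{L^r}\lesssim[f^\flat]_s,\qquad \tfrac6{3-2s}<r\le\infty .
\end{equation}
The inequalities of Minkowski, H\"older and Hausdorff-Young give
\begin{equation}\label{HY}
[G]_{-3/2,l}\lesssim\|G\|_{1,l},\qquad [G]_{-1/2,l}\lesssim\|G\|_{3/2,l+2},\qquad \big\||\widehat G|_l\big\|_{L^2_\xi}\lesssim\|G\|_{2,l+2}.
\end{equation}

The averaging lemma of DiPerna and Lions \cite{DL} states that if $(\partial_t+v\cdot\nabla_x)h=G_0+\nabla_v\cdot G$ on $\R\times\R^6$ and $\phi\in C_c^\infty(\R^3)$, then
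\begin{equation}\label{avg}
\|\langle h,\phi\rangle\|_{H^{1/4}(\R\times\R^3)}\le C_\phi\|(h,G_0,G)\|_{L^2(\R\times\R^6)}.
\end{equation}

We have $\bP Q=0$ and $\bP\cL=\cL\bP=0$. Write $\cL=-\nu+\cK$ and $\cH=L^2(M^{-1}{\rm d}v)$. The operator $\cL$ is self-adjoint in $\cH$. For $l\ge0$, the operator $w_l\cK w_{-l}$ is bounded on $\cH$, and
\begin{equation}\label{coer}
(\cL h,h)_\cH\le-c\|\nu^{1/2}\bP^\perp h\|_\cH^2,\qquad {\rm Re}\,(\cL h,w_{2l}h)_\cH\le C_l\|\nu^{1/2}h\|_\cH^2 .
\end{equation}
See \cite{CIP,Gl} for hard potentials and \cite{G03,SG} for soft potentials.

\subsection{The collision operator with polynomial weights}
Estimates of the following kind appear in \cite{AEP,GMM,Cao,DLL}. We prove the versions that we need. Carleman's representation (see \cite{V}) gives
\begin{equation}\label{Carl}
|Q^+(f,g)(v)|\le C\int_{\R^3}|f(u)|\int_{z\perp(u-v)}\Gamma(u-v,z)\,|g(v+z)|\dd z\dd u,
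\end{equation}
where $u=v'$, $v+z=v_*'$ and
\begin{equation}\label{Gam}
\Gamma(y,z)=|y|^{-1}(|y|^2+|z|^2)^{\frac{\gamma-1}2}\le\min\big\{|y|^{\gamma-2},\ |y|^{\frac{\gamma-3}2}|z|^{\frac{\gamma-1}2}\big\}.
\end{equation}
Since $\gamma>-3$, the second bound is locally integrable for $y\in\R^3$ and $z$ in a plane. Conservation of energy gives $|u|^2+|v+z|^2\ge|v|^2$.

\begin{lem}\label{LQ}
For $1\le p,q,r\le\infty$ with $\frac1r=\frac1p+\frac1q$, we have
\begin{align}
\|w_lQ(f,g)\|_{L^r_v}&\lesssim\|w_{l+5}f\|_{L^p_v}\|w_{l+5}g\|_{L^q_v}&&(l\ge0),\label{Qr}\\
\|\nu^{-1}w_lQ(f,g)\|_{L^\infty_v}&\lesssim\|w_lf\|_{L^\infty_v}\|w_lg\|_{L^\infty_v}&&(l\ge9).\label{Qinf}
\end{align}
The same bounds hold for $Q^+$.
\end{lem}

\begin{proof}
The measure ${\rm d}\mu=B(1+|v|^2+|v_*|^2)^{-5/2}\dd\sigma\dd v_*\dd v$ is invariant under the collisional symmetries. Its marginals in $v,v_*,v',v_*'$ therefore coincide, and they have bounded density. The weak form of $Q$ gives
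\[
|\langle Q(f,g),w_l\phi\rangle|\le\int|w_{l+5}f|(v)\,|w_{l+5}g|(v_*)\big(|\phi(v)|+|\phi(v_*)|+|\phi(v')|\big)\dd\mu .
\]
H\"older's inequality and duality yield \eqref{Qr}.

For \eqref{Qinf}, the loss terms are controlled by $\nu[w_{-5}]\lesssim\nu$. In $Q^+(w_{-l},w_{-l})$ we may assume by symmetry that $|v+z|\ge|u|$, so that $|v+z|\ge|v|/\sqrt2$. Over this part of the plane, the integrals of $w_{-l}(v+z)$ and of $|z|^{(\gamma-1)/2}w_{-l}(v+z)$ are $O(w_{2-l}(v))$. For $|u-v|\ge1$ we use the first bound in \eqref{Gam} together with
\begin{equation}\label{Peetre}
|u-v|^{\gamma-2}\lesssim w_{\gamma-2}(v)w_5(u).
\end{equation}
This region contributes $O(w_{\gamma-l}(v))$. By the second bound in \eqref{Gam}, the region $|u-v|\le1$ contributes $O(w_{2-2l}(v))$, which is smaller.
\end{proof}

Let $\mathsf k(v,u)$ be the kernel of $\cK g=2Q^+(M,g)-M\nu[g]$, and let $\bar{\mathsf k}\ge|\mathsf k|$ be the kernel of $2Q^+(M,g)+M\nu[g]$. By \eqref{Carl} and \eqref{Gam},
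\begin{equation}\label{kpt}
\bar{\mathsf k}(v,u)\lesssim|v-u|^{\frac{\gamma-3}2}+M(v)|v-u|^\gamma .
\end{equation}
Let $\chi_R$ be the indicator function of $\{|v|\le R,\ |u|\le R,\ |v-u|\ge1/R\}$. We split
\[
\cK=\cA_R+\cK_R,
\]
where $\cA_R$ has the bounded, compactly supported kernel $\chi_R\mathsf k$.

\begin{lem}\label{LK}
There is $C_*$, depending only on $B$, such that for $l\ge9$ and $R\ge R(l)$,
\begin{equation}\label{Schur}
\int(1-\chi_R)\bar{\mathsf k}(v,u)\frac{w_l(v)}{w_l(u)}\dd u\le\frac{C_*}l\nu(v),\qquad
\int(1-\chi_R)\bar{\mathsf k}(v,u)\frac{w_l(v)}{w_l(u)}\dd v\le\frac{C_*}l\nu(u).
\end{equation}
Both integrals tend to zero locally uniformly as $R\to\infty$.
\end{lem}

\begin{proof}
In this proof $C$ is independent of $l$. Apply \eqref{Carl} with $f=M$ and $g=w_{-l}$. The region $|u-v|\le1$ is exponentially small in $|v|$. Elsewhere we use $\Gamma\le|u-v|^{\gamma-2}$ and
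\[
\int_{z\perp(u-v)}w_{-l}(v+z)\dd z=\frac{2\pi}{l-2}\langle d\rangle^{2-l},
\]
where $d$ is the distance from the origin to the plane $v+(u-v)^\perp$. We have $|v|^2-|u|^2\le d^2\le|v|^2$, and in particular $\langle v\rangle\le\langle d\rangle\langle u\rangle$. By \eqref{Peetre} and dominated convergence,
\[
\limsup_{|v|\to\infty}w_{l-\gamma}(v)Q^+(M,w_{-l})(v)\le C/l .
\]
The term $M\nu[w_{-l}]$ is exponentially small. This proves the first inequality for large $|v|$, for every $R$.

Next, with $u'=\frac12(u+v_*+|u-v_*|\sigma)$, the weak form gives
\begin{equation}\label{Povz}
\int\bar{\mathsf k}(v,u)w_l(v)\dd v\le C\iint M(v_*)|u-v_*|^\gamma\big(w_l(u')+w_l(v_*)\big)\dd\sigma\dd v_* .
\end{equation}
The right side is radial in $u$. For $u=|u|e_1$ we have $|u'|\le\frac12|u||e_1+\sigma|+|v_*|$. The region $|u-v_*|\le1$ is again exponentially small. Hence, after division by $w_{l+\gamma}(u)$, the upper limit as $|u|\to\infty$ is at most
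\[
C\int_{\mathbb S^2}\big(\tfrac12|e_1+\sigma|\big)^l\dd\sigma=\frac{8\pi C}{l+2}.
\]
This proves the second inequality for large $|u|$.

It remains to prove the locally uniform convergence, which then gives \eqref{Schur} on bounded sets. For the first integral it follows from \eqref{kpt}. For the second, use \eqref{kpt} where $|v-u|<1/R$. Where $|v|>R$, use $w_l\le w_{l+1}/R$ and \eqref{Povz} with $l+1$ in place of $l$.
\end{proof}

\subsection{Velocity weights along characteristics}
Along a characteristic, put $\omega(\tau,t)=\int_\tau^t\nu(V(\tau'))\dd\tau'$.

\begin{lem}\label{Lchar}
If $\|E\|_{\cZ}\le\delta\le\frac14$, then along every characteristic and for all $\tau\le t$,
\begin{equation}\label{logV}
\big|\log\langle V(t)\rangle-\log\langle V(\tau)\rangle\big|\le C\delta\big(1+\omega(\tau,t)\big).
\end{equation}
Consequently, for $l\in\R$, $0\le a\le\frac34$ and $\delta\le\delta(l)$,
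\begin{gather}
w_l(V(t))\le2e^{\omega(\tau,t)/8}w_l(V(\tau)),\label{wch}\\
e^{-\omega(0,t)/4}\le\frac{Cw_{3a}(V(0))}{(1+t)^a},\qquad
\int_0^te^{-\omega(\tau,t)/4}\frac{\nu(V(\tau))}{(1+\tau)^a}\dd\tau\le\frac C{(1+t)^a}.\label{tch}
\end{gather}
The constants $C$ depend only on $B$.
\end{lem}

\begin{proof}
Given $t_0$, let $\lambda=\max\{1,|V(t_0)|\}$ and $t_1=t_0+\lambda^{-\gamma}$. We claim that $|V-V(t_0)|\le\delta\lambda$ on $[t_0,t_1]$. If $\lambda=1$, this follows from $|E|\le\delta$. If $\lambda>1$, then $X$ is a flight of speed $\lambda$ as long as $|V-V(t_0)|\le\lambda/2$. During that time $|V-V(t_0)|\le\lambda\mathfrak a(E)\le\lambda/4$, so the claim follows by continuity.

On $[t_0,t_1]$, therefore, $\log\langle V\rangle$ varies by at most $C\delta$, while $\omega(t_0,t_1)\ge c>0$. Iterate this construction from $t_0=\tau$. The interval $[\tau,t]$ is covered by at most $1+\omega(\tau,t)/c$ steps. This proves \eqref{logV} and \eqref{wch}.

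By \eqref{wch} with $l=-\gamma$,
\begin{equation}\label{nuinv}
(t-\tau)\nu(V(\tau))\le C\int_\tau^t\nu(V(\tau'))e^{\omega(\tau,\tau')/8}\dd\tau'\le Ce^{\omega(\tau,t)/8}.
\end{equation}
Since $\nu\gtrsim w_{-3}$, we get $e^{-\omega(0,t)/4}\le\min\{1,Cw_3(V(0))/(1+t)\}$, which gives the first part of \eqref{tch}. For the second part, note that $\int_0^te^{-\omega(\tau,t)/4}\nu\dd\tau\le4$. This settles the case $t\le2$ and the range $\tau\ge t/2$. For $t\ge2$ and $\tau\le t/2$, the integrand is at most $Ct^{-1}(1+\tau)^{-a}$ by \eqref{nuinv}.
\end{proof}

\begin{lem}\label{Ldamp}
There is $k_*\ge\max\{9,16C_*\}$, depending only on $B$, with the following property. Let $l\ge k_*$. Let $R$ be large and $\|E\|_\cZ$ small, depending on $l$. If $h_0$ and $\nu^{-1}H$ are bounded in $\|\cdot\|_{\infty,l}$, then
\[
\cT h+\nu h=\cK_Rh+H,\qquad h(0)=h_0,
\]
has a unique solution on $[0,T_1]$ that is bounded in $\|\cdot\|_{\infty,l}$. For $0\le a\le\frac34$ it satisfies
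\begin{align}
\cN(\|h\|_{\infty,l})&\lesssim\|h_0\|_{\infty,l+3a}+\cN(\|\nu^{-1}H\|_{\infty,l}),\label{dinf}\\
\|h(t)\|_{2,l}&\lesssim(1+t)^{-a}\|h_0\|_{2,l+3a}+\int_0^t(1+t-\tau)^{-2}\|H(\tau)\|_{2,l+6}\dd\tau .\label{d2}
\end{align}
\end{lem}

\begin{proof}
If $\cT h+\nu h=G$, then \eqref{wch} gives, along characteristics,
\begin{equation}\label{mild}
|w_lh|(t)\le2e^{-\omega(0,t)/4}|w_lh|(0)+2\int_0^te^{-\omega(\tau,t)/4}|w_lG|(\tau)\dd\tau .
\end{equation}
By \eqref{Schur}, $|w_l\cK_Rh|\le(C_*/l)\nu\|h\|_{\infty,l}$. The constants in \eqref{tch} do not depend on $l$. So for large $k_*$, iteration in $\cK_R$ is a contraction in the norm $\cN(\|\cdot\|_{\infty,l})$. This gives existence, uniqueness and \eqref{dinf}.

For \eqref{d2}, we use $\omega(0,t)$ as a new time variable in \eqref{mild} and apply Young's inequality. We then integrate over the initial points. Since the flow preserves measure,
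\[
\sup_t\|h\|_{2,l}^2+\int\|\nu^{1/2}h\|_{2,l}^2\dd t\le C\|h_0\|_{2,l}^2+C\int\|\nu^{-1/2}G\|_{2,l}^2\dd t
\]
with an absolute constant $C$. Schur's test and \eqref{Schur} give $\|\nu^{-1/2}\cK_Rh\|_{2,l}\le(C_*/l)\|\nu^{1/2}h\|_{2,l}$. Hence, for $H=0$ and large $k_*$, the same iteration converges in these norms, and
\[
\sup_t\|h\|_{2,l}^2+\int\|h\|_{2,l-3/2}^2\dd t\lesssim\|h_0\|_{2,l}^2 .
\]
This holds from any initial time and for each of the weights $l,l+\frac32,\dots,l+6$. It follows that
\[
t\|h(t)\|_{2,l}^2\lesssim\int_0^t\|h(\tau)\|_{2,l}^2\dd\tau\lesssim\|h_0\|_{2,l+3/2}^2 .
\]
Applying this on two or four equal subintervals gives $\|h(t)\|_{2,l}\lesssim(1+t)^{-n}\|h_0\|_{2,l+3n}$ for $n=0,1,2$. The case $n=a$ follows by splitting $h_0$ at $w_3=1+t$. Duhamel's formula now gives \eqref{d2}.
\end{proof}

\subsection{Decay estimates for the force-free semigroup}
Fix $\Lambda\ge1$ and let $0<|\xi|\le\Lambda$. Constants in this subsection may depend on $\Lambda$. Set
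\[
\alpha(t)=(1+t)^{-2},\qquad\beta(t)=(1+|\xi|^2t)^{-2},\qquad\theta_n=\alpha+|\xi|^n\beta .
\]
Splitting the integrals at $t/2$ gives
\begin{equation}\label{conv}
\alpha*\alpha\lesssim\alpha,\qquad\alpha*\beta\lesssim\beta,\qquad|\xi|^2\beta*\beta\lesssim\beta,\qquad\text{hence}\quad\theta_{n+1}*\theta_1\lesssim\theta_n\quad(n=0,1).
\end{equation}

Let $\cB_\xi=-\ii v\cdot\xi-\nu+\cK_R$ and $\cL_\xi=\cL-\ii v\cdot\xi=\cB_\xi+\cA_R$. For $l\ge k_*$ and large $R$, the second bound in \eqref{Schur} shows that $\cB_\xi$ generates a semigroup on $L^1(w_l)$ with
\begin{equation}\label{L1}
|e^{t\cB_\xi}h|_l+\frac12\int_0^t|\nu e^{\tau\cB_\xi}h|_l\dd\tau\le|h|_l .
\end{equation}
Since $\cA_R$ is bounded, $\Sigma(t)=e^{t\cL_\xi}$ is defined on $L^1(w_l)$. By uniqueness it extends the semigroup on $\cH$. Put also $\Sigma_0(t)=e^{t\cL}\bP^\perp$.

For a family of operators we write $W\prec\theta$ if $|W(t)h|_l\le C_{l,\Lambda}\theta(t)|h|_{l+l_0}$ for all $l\ge k_*$, where $l_0$ is an absolute number.

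\begin{lem}\label{Lsg}
We have $\Sigma\prec\beta$ and $\Sigma_0\prec\alpha$. Moreover,
\begin{equation}\label{gain}
\Sigma\bP^\perp\prec\theta_1,\qquad\bP^\perp\Sigma\bP\prec|\xi|\beta,\qquad\bP^\perp\Sigma\bP^\perp\prec\theta_2 .
\end{equation}
\end{lem}

\begin{proof}
We first work in $\cH$, following \cite{Ka,St}. By rotation we may take $\xi=|\xi|e_1$. Let $h=\Sigma h_0$, $d=\|\nu^{1/2}\bP^\perp h\|_\cH$ and $D=\|\nu^{1/2}h\|_\cH$. For a polynomial $p$, write $h_p=\langle h,p\rangle$. Then
\[
\frac{\rm d}{{\rm d}t}{\rm Im}(h_p\overline{h_q})=-|\xi|\,{\rm Re}(h_{v_1p}\overline{h_q})+|\xi|\,{\rm Re}(h_p\overline{h_{v_1q}})+O(dD).
\]
Consider the pairs
\[
(p,q)=(v_1v_2,v_2),\quad(v_1v_3,v_3),\quad(v_1^2-v_2^2,2v_1),\quad\big(v_1(|v|^2-5),\tfrac53(|v|^2-3)\big).
\]
For each of them $\bP(pM)=0$ and $\bP(v_1pM)=qM$, so the right side equals $-|\xi||h_q|^2+O(dD)$. For $(p,q)=(v_1,1)$ it is at most
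\[
-\tfrac12|\xi||h_1|^2+C|\xi|\big(|h_{v_1}|^2+|h_{|v|^2-3}|^2\big)+CdD .
\]
Let $I$ be the sum of the first four functionals and a small multiple of the last. Then $I'\le-c|\xi|\|\bP h\|_\cH^2+CdD$. By \eqref{coer}, for small $\eta$ the functional $\mathcal E=\|h\|_\cH^2+\eta|\xi|I$ is equivalent to $\|h\|_\cH^2$, and
\begin{equation}\label{Lyap}
\mathcal E'+c(d^2+|\xi|^2D^2)\le0 .
\end{equation}

The microscopic part solves $(\partial_t-\cL_\xi)\bP^\perp h=\ii\xi\cdot(\bP(vh)-v\bP h)$. So \eqref{coer} gives $\frac{\rm d}{{\rm d}t}\|w_6\bP^\perp h\|_\cH^2\lesssim d^2+|\xi|^2D^2$, and \eqref{Lyap} yields $\|w_6h\|_\cH\lesssim\|w_6h_0\|_\cH$. Inserting $\|h\|_\cH\lesssim D^{4/5}\|w_6h\|_\cH^{1/5}$ into \eqref{Lyap}, we obtain
\[
\|\Sigma(t)h_0\|_\cH\lesssim\beta(t)\|w_6h_0\|_\cH .
\]
The same argument with $\xi=0$ and $\bP h=0$, where $d=D$, gives $\|\Sigma_0(t)h_0\|_\cH\lesssim\alpha(t)\|w_6h_0\|_\cH$.

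We pass to polynomial weights. By \eqref{L1}, $|e^{t\cB_\xi}h|_l$ is nonincreasing and its time integral is $O(|h|_{l+3})$. Thus $|e^{t\cB_\xi}h|_l\lesssim(1+t)^{-1}|h|_{l+3}$. Using this twice gives $e^{t\cB_\xi}\prec\alpha$. Also $\|w_6\cA_Rh\|_\cH\lesssim|h|_0$ and $|h|_l\lesssim\|h\|_\cH$. The first two claims now follow from \eqref{conv} and
\[
\Sigma=e^{t\cB_\xi}+\Sigma*(\cA_Re^{t\cB_\xi}),\qquad\Sigma_0=\bP^\perp e^{t\cB_0}+\Sigma_0*(\cA_Re^{t\cB_0}).
\]

Finally, Duhamel's formula gives
\[
\Sigma\bP^\perp=\Sigma_0-\Sigma*(\ii v\cdot\xi\,\Sigma_0),\qquad\bP^\perp\Sigma=\Sigma_0-\Sigma_0*(\ii v\cdot\xi\,\Sigma).
\]
The first identity yields the first bound in \eqref{gain}. The second, multiplied on the right by $\bP$ or $\bP^\perp$, yields the other two.
\end{proof}

Let $\Phi$ be the set of $\phi\in C^1(\R^3)$ with $|\phi|+|\nabla\phi|\lesssim w_3$. We call $\phi$ \emph{microscopic} if $\langle\psi_iM,\phi\rangle=0$ for all $i$. For any $\phi\in\Phi$, the function $\phi^\perp=\phi-\sum_i\langle\psi_iM,\phi\rangle\psi_i$ is microscopic, and $\langle\bP^\perp h,\phi\rangle=\langle h,\phi^\perp\rangle$. The next lemma takes the place of the velocity diffusion used in \cite{DLNZ}.

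\begin{lem}\label{Lmom}
There is $\ell\ge k_*$, depending only on $B$, with the following property. Let $\phi\in\Phi$. Let $n=0$, or let $n=1$ and $\phi$ be microscopic. Then
\begin{equation}\label{mom1}
|\langle\Sigma(t)\bP h,\phi\rangle|\le C_{\Lambda,\phi}|\xi|^n\beta(t)|\bP h|_0,\qquad
|\langle\Sigma(t)\bP^\perp h,\phi\rangle|\le C_{\Lambda,\phi}\theta_{n+1}(t)|h|_\ell .
\end{equation}
If $G$ and $\partial_{v_i}G$ belong to $L^1(w_\ell)$, then
\begin{equation}\label{mom2}
|\langle\Sigma(t)\partial_{v_i}G,\phi\rangle|\le C_{\Lambda,\phi}\theta_n(t)|G|_\ell .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{Lsg} gives \eqref{mom1} with some exponent $\ell'$ in place of $\ell$. In particular $|\langle\Sigma h,\phi\rangle|\lesssim\theta_n|h|_{\ell'}$. Since $|\partial_{v_i}\bP G|_{\ell'}\lesssim|G|_2$, it remains to prove \eqref{mom2} when $\bP G=0$.

Let $y=\Sigma G$. By \eqref{gain}, we can choose $\ell\ge\ell'$ so that $|y(t)|_{\ell'+5}\lesssim\theta_1(t)|G|_\ell$. For $0<\eta\le1$, put $y^\eta=y(\cdot+\eta e_i)$ and $D_\eta y=(y^\eta-y)/\eta$. Since $Q$ commutes with velocity translations,
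\[
(\partial_t-\cL_\xi)D_\eta y=2Q(D_\eta M,y^\eta)-\ii\xi_iy^\eta .
\]
Therefore
\[
\Sigma D_\eta G=D_\eta y-\Sigma*\big(2Q(D_\eta M,y^\eta)-\ii\xi_iy^\eta\big).
\]
We test against $\phi$ and, in the first term, move the difference quotient onto $\phi$. The term $Q(D_\eta M,y^\eta)$ is annihilated by $\bP$, and \eqref{Qr} bounds its norm $|\cdot|_{\ell'}$ by $C|y|_{\ell'+5}$. By \eqref{conv}, uniformly in $\eta$,
\[
|\langle\Sigma D_\eta G,\phi\rangle|\lesssim\big(\theta_1+(\theta_{n+1}+|\xi|\theta_n)*\theta_1\big)|G|_\ell\lesssim\theta_n|G|_\ell .
\]
Letting $\eta\to0$ proves \eqref{mom2}.
\end{proof}

\section{Global existence for the Cauchy problem}\label{S3}

From now on $k\ge k_0:=\max\{33,\ell+7\}$ and $\frac12\le s<1$. We fix $R$ so that Lemmas \ref{LK} and \ref{Ldamp} apply with $l=k$ and $l=2k$. The main step is an estimate for the linear problem
\begin{equation}\label{LP}
\cT f=\cL f+H,\qquad f(0)=f_0 .
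\end{equation}

\begin{prop}\label{Plin}
There are $\delta_*,C>0$, depending only on $B,k,s$, such that the following holds for $\|E\|_\cZ\le\delta_*$, $0\le a\le\frac34$ and every integer $T_1\ge1$. If the right side of \eqref{lin} is finite, then \eqref{LP} has a unique solution on $[0,T_1]$ that is bounded in $\|\cdot\|_{\infty,2k}$, and
\begin{equation}\label{lin}
\cN(\|f\|_{\cX^s_k})\le C\|f_0\|_{\cX^{s-2a}_{k+3a}}+C\cN(\|H\|_{\cY^s_k}).
\end{equation}
\end{prop}

We first settle existence. The function $f-f_0^\flat$ must solve \eqref{LP} with datum $f_0^\sharp$ and source $H-v\cdot\nabla_xf_0^\flat-E\cdot\nabla_vf_0^\flat$. By \eqref{flat}, Lemma \ref{Ldamp} applies to these data. The remaining operator $\cA_R$ is bounded for both $\|\cdot\|_{2,k}$ and $\|\cdot\|_{\infty,2k}$. Duhamel iteration and Gr\"onwall's inequality therefore give a unique solution, with $f-f_0^\flat$ bounded in these two norms on $[0,T_1]$. In particular, with $\delta=\|E\|_\cZ$,
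\[
\sD:=\|f_0\|_{\cX^{s-2a}_{k+3a}}+\cN(\|H\|_{\cY^s_k})+\delta\,\cN(\|f\|_{\cX^s_k})<\infty .
\]
We now bound each of the three parts of $\cN(\|f\|_{\cX^s_k})$ by $C\sD$, with $C$ independent of $T_1$ and of small $\delta$.

\subsection{Estimates at low frequencies}

\begin{lem}\label{Llow}
We have $\cN([f^\flat]_s)\lesssim\sD$. For every $\Lambda\ge1$ and $\phi\in\Phi$,
\begin{equation}\label{low}
\cN\big(\|\langle\widehat{f^\sharp},\phi\rangle\|_{L^2(|\xi|\le\Lambda)}\big)\le C_{\Lambda,\phi}\sD .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{prod} and \eqref{flat} to $Ef^\flat$. Apply \eqref{HY} to $Ef^\sharp$, using $\|Ef^\sharp\|_{1,\ell}\lesssim\|E\|_{L^2}\|f^\sharp\|_{2,k}$. Since $s-2\ge-\frac32$ and $\|Ef\|_{2,k}\lesssim\|E\|_{L^2}\|f\|_{\infty,2k}$, we obtain
\begin{equation}\label{Ef}
[Ef]_{s-2,\ell}+\|Ef\|_{2,k}\lesssim\delta\|f\|_{\cX^s_k}.
\end{equation}

For almost every $\xi$ we have $\partial_t\widehat f=\cL_\xi\widehat f+\widehat H-\nabla_v\cdot\widehat{Ef}$. Let $\phi$ and $n$ be as in Lemma \ref{Lmom}. For $|\xi|\le\Lambda$, that lemma and Duhamel's formula give
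\begin{equation}\label{Duh}
|\langle\widehat f,\phi\rangle|\lesssim|\xi|^n\beta|\bP\widehat{f_0}|_0+\theta_{n+1}|\widehat{f_0^\sharp}|_\ell+\theta_n*\big(|\bP\widehat H|_0+|\widehat{Ef}|_\ell\big)+\theta_{n+1}*|\widehat H|_\ell .
\end{equation}
To justify the use of \eqref{mom2}, mollify the equation in $v$ and then remove the mollifier. The commutator with $\cL_\xi$ tends to zero in $L^1(0,T_1;L^1(w_\ell))$. Indeed, $\cL_\xi$ is bounded from $L^1(w_{\ell+5})$ to $L^1(w_\ell)$, and $|\widehat f|_{\ell+5}$ is integrable in time for almost every $\xi$, because $\ell+7\le k$.

We integrate in time by means of
\begin{equation}\label{time}
\int_0^t\frac{(1+\tau)^{-a}\dd\tau}{(1+\rho(t-\tau))^2}\lesssim\frac1{\rho(1+t)^a},\qquad\frac{\rho^a}{(1+\rho t)^2}\le\frac1{(1+t)^a},\qquad0<\rho\le1 .
\end{equation}
Split each $\theta_n$ in \eqref{Duh} into $\alpha$ and $|\xi|^n\beta$. By \eqref{HY}, \eqref{Ef} and \eqref{time} with $\rho=1$, the terms containing $\alpha$ are $O((1+t)^{-a}\sD)$ in $L^2(|\xi|\le\Lambda)$. The same is true of all terms on $1<|\xi|\le\Lambda$, where $\beta\le\alpha$ and $\widehat{f_0}=\widehat{f_0^\sharp}$. For $j\le0$, the terms containing $\beta$ are bounded in $L^2(A_j)$ by
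\[
C2^{jn}\bigg(\frac{2^{j(2a-s)}+2^j}{(1+4^jt)^2}+\frac{2^{j(2-s)}+2^j2^{j(1-s)}}{4^j(1+t)^a}\bigg)\sD\lesssim\frac{2^{j(n-s)}}{(1+t)^a}\sD .
\]
Here we used \eqref{time} with $\rho=4^j$, and $2a-s\le1$.

Taking $n=0$ and $\phi=\psi_i$ gives the bound for $f^\flat$. On $|\xi|\le1$ we have $\langle\widehat{f^\sharp},\phi\rangle=\langle\widehat f,\phi^\perp\rangle$. There we take $n=1$ and sum over $j\le0$, which is possible because $s<1$. On $1<|\xi|\le\Lambda$ we have $\widehat{f^\sharp}=\widehat f$, and we take $n=0$. This proves \eqref{low}.
\end{proof}

\subsection{Estimates at high frequencies}

\begin{lem}\label{Lhigh}
We have $\cN(\|f^\sharp\|_{2,k})\lesssim\sD$.
\end{lem}

\begin{proof}
Since $\partial_tf^\flat=\Pi(H-v\cdot\nabla_xf-\nabla_v\cdot(Ef))$, the function $h=f^\sharp$ solves $\cT h=\cL h+\widetilde H$ with
\[
\widetilde H=H-\Pi H+\Pi\big(v\cdot\nabla_xf+\nabla_v\cdot(Ef)\big)-v\cdot\nabla_xf^\flat-E\cdot\nabla_vf^\flat .
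\]
We bound $\Pi(v\cdot\nabla_xh)$ by \eqref{low} with $\Lambda=1$ and $\phi=v_j\psi_i$. The terms containing $f^\flat$ are controlled by \eqref{flat} and Lemma \ref{Llow}. In $\Pi\nabla_v\cdot(Ef)$ we integrate by parts and use \eqref{Ef}. This gives
\begin{equation}\label{Ht}
\cN(\|\widetilde H\|_{2,k+6})\lesssim\sD .
\end{equation}
Moreover, $\widetilde H-H$ is bounded in $(t,x)$ and rapidly decreasing in $v$. So Lemma \ref{Ldamp} applies to $h$, with source $\cA_Rh+\widetilde H$. Put $J_i=(i,i+1)$. From \eqref{d2} we get
\begin{equation}\label{h2}
\cN(\|h\|_{2,k})\le C\sD+C\max_{0\le i<T_1}(1+i)^a\|\cA_Rh\|_{L^2(J_i\times\R^6)}.
\end{equation}

The operator $\cA_R$ is Hilbert-Schmidt on $L^2_v$. Hence for each $\eta>0$ there is a finite set $\Phi_\eta\subset C_c^\infty(\R^3)$ such that
\[
\|\cA_Rg\|_{L^2_v}\le\eta\|g\|_{L^2_v}+\sum_{\phi\in\Phi_\eta}|\langle g,\phi\rangle| .
\]
We have $(\partial_t+v\cdot\nabla_x)h=\cL h+\widetilde H-\nabla_v\cdot(Eh)$, with $|E|\le1$ and $\|\cL h\|_{2,0}\lesssim\|h\|_{2,k}$ by \eqref{Qr}. Let $\zeta\in C_c^\infty(0,1)$, and apply \eqref{avg} to $\zeta(t-i)h$. This yields
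\[
\|\mathbf 1_{\{|D_x|>\Lambda\}}\langle h,\phi\rangle\|_{L^2(J_i\times\R^3)}\le\big(C_\phi\|1-\zeta\|_{L^2(0,1)}+C_{\phi,\zeta}\Lambda^{-1/4}\big)\sup_{J_i}\big(\|h\|_{2,k}+\|\widetilde H\|_{2,0}\big).
\]
Choose $\zeta$ and then $\Lambda$ so that the sum of these prefactors over $\phi\in\Phi_\eta$ is at most $\eta$. The frequencies $|\xi|\le\Lambda$ are covered by \eqref{low}. Together with \eqref{Ht} and \eqref{h2}, we obtain
\[
\cN(\|h\|_{2,k})\le C\eta\,\cN(\|h\|_{2,k})+C_\eta\sD,
\]
where $C$ is independent of $\eta$. A small $\eta$ completes the proof.
\end{proof}

\subsection{Pointwise estimates}

\begin{lem}\label{Linf}
If $\delta$ is small enough, then $\mathsf M:=\cN(\|f\|_{\infty,2k})\lesssim\sD$.
\end{lem}

\begin{proof}
By \eqref{dinf} with source $\cA_Rf+H$,
\begin{equation}\label{Minf}
\mathsf M\le C\sD+C\cN\Big(\Big\|\int_{|v|\le R}|f|\dd v\Big\|_{L^\infty_x}\Big).
\end{equation}
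Let $\eta>0$ and $\nu_0=\min_{|v|\le R+1}\nu$. Choose $T_0\ge1$ with $(1+T_0)e^{-\nu_0T_0}\le\eta$, and assume $\delta T_0^2\le\frac14$. Put $t_0=\max\{0,t-T_0\}$. If $|v|\le R$, the characteristic through $(t,x,v)$ satisfies $|V|\le R+1$ on $[t_0,t]$. So for any $R'$,
\[
|f(t,x,v)|\le e^{-\nu_0(t-t_0)}\|f(t_0)\|_{\infty,0}+\int_{t_0}^t\big(|H|+|\cK_{R'}f|+|\cA_{R'}f|\big)(\tau,X(\tau),V(\tau))\dd\tau .
\]
Multiply by $(1+t)^a$, which is at most $(1+T_0)(1+\tau)^a$ on this interval. The first term and $H$ contribute at most $\eta\mathsf M+C_\eta\sD$. By the last assertion of Lemma \ref{LK}, the term $\cK_{R'}f$ contributes at most $\eta\mathsf M$ if $R'$ is large. We then fix $\kappa>0$ so small that the integral of $\cA_{R'}f$ over $\tau\ge t-\kappa$ contributes at most $\eta\mathsf M$.

Now let $\tau\le t-\kappa$, and let $X,\widetilde X$ be the characteristics through $(t,x,v)$ and $(t,x,\tilde v)$. Their difference $Y$ satisfies $|\ddot Y|\le\delta|Y|$, $Y(t)=0$ and $\dot Y(t)=v-\tilde v$. Since $\delta T_0^2\le\frac14$,
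\[
|Y(\tau)|\ge\tfrac12(t-\tau)|v-\tilde v| .
\]
So the map $v\mapsto X(\tau)$ pushes Lebesgue measure forward to a measure with density at most $8\kappa^{-3}$. By \eqref{flat} and the Cauchy-Schwarz inequality,
\[
\int_{|v|\le R}|\cA_{R'}f|(\tau,X,V)\dd v\le C_\eta\int_{|v|\le R}\int_{|u|\le R'}|f(\tau,X(\tau),u)|\dd u\dd v\le C_\eta\big([f^\flat(\tau)]_s+\|f^\sharp(\tau)\|_{2,0}\big).
\]
Lemmas \ref{Llow} and \ref{Lhigh} and \eqref{Minf} now give $\mathsf M\le C\eta\mathsf M+C_\eta\sD$, with $C$ independent of $\eta$. We fix $\eta$ small and then take $\delta\le1/(4T_0^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
Lemmas \ref{Llow}--\ref{Linf} give $\cN(\|f\|_{\cX^s_k})\le C\sD$. For small $\delta$, the last term of $\sD$ is absorbed into the left side.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The source norm contains six more $L^2$ weights than the solution norm. The quadratic term recovers them from the pointwise bound.

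\begin{lem}\label{Lbil}
We have $\|Q(f,g)\|_{\cY^s_k}\lesssim\|f\|_{\cX^{1/2}_k}\|g\|_{\cX^s_k}$.
\end{lem}

\begin{proof}
Recall that $\bP Q=0$. The $L^\infty$ part is \eqref{Qinf}. For $r\ge3$ we have $k(2-\frac2r)\ge\frac43k\ge k+11$, so
\[
\|f^\sharp\|_{r,k+11}\le\|f^\sharp\|_{2,k}^{2/r}\|f^\sharp\|_{\infty,2k}^{1-2/r},
\]
and likewise for $g^\sharp$. Choose $q$ with $\max\{4,\frac6{3-2s}\}<q<6$, and let $\frac1p=\frac12-\frac1q$, so that $p>3$. By \eqref{Qr} and \eqref{flat},
\[
\|Q(f,g)\|_{2,k+6}\lesssim\|f\|_{p,k+11}\|g\|_{q,k+11}\lesssim\|f\|_{\cX^{1/2}_k}\|g\|_{\cX^s_k}.
\]
For the seminorm $[\,\cdot\,]_{s-1,k-7}$, write $Q(f,g)=Q(f^\flat,g^\flat)+G$ with $G=Q(f^\sharp,g)+Q(f^\flat,g^\sharp)$. The first term is controlled by \eqref{prod}. Since $s-1\ge-\frac12$, the bounds \eqref{HY} and \eqref{Qr} give
\[
[G]_{s-1,k-7}\lesssim\|G\|_{3/2,k-5}\lesssim\|f^\sharp\|_{2,k}\|g\|_{6,k}+\|f^\flat\|_{6,k}\|g^\sharp\|_{2,k}\lesssim\|f\|_{\cX^{1/2}_k}\|g\|_{\cX^s_k}.\qedhere
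\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Psi(g)$ be the solution of \eqref{LP} with $H=Q(g,g)+E\cdot vM+S$, and write $\|g\|=\sup_{t\ge0}\|g(t)\|_{\cX^{1/2}_k}$. Clearly $\|E\cdot vM\|_{\cY^{1/2}_k}\lesssim\|E\|_\cZ$. Proposition \ref{Plin} and Lemma \ref{Lbil}, with $s=\frac12$ and $a=0$, give
\[
\|\Psi(g)\|\le C\delta+C\|g\|^2,\qquad\|\Psi(g)-\Psi(\tilde g)\|\le C(\|g\|+\|\tilde g\|)\|g-\tilde g\|
\]
with some $C\ge1$. Let $C_0=2C$. For small $\delta_0$, the map $\Psi$ is a contraction on the balls of radii $C_0\delta$ and $C_0\delta_0$. This proves existence and uniqueness.

Now let $F=M+f$, with $F(0)\ge0$ and $S\ge0$, and let $F_\pm$ be the positive and negative parts of $F$. Since $|f|\le C_0\delta w_{-2k}$, we have $\nu[F]\ge\nu/2$ for small $\delta_0$. Also
\[
\cT F+\nu[F]F\ge-2Q^+(F_+,F_-)\ge-2Q^+(M+|f|,F_-).
\]
Hence, along characteristics,
\[
F_-(t)\le2\int_0^te^{-\omega(\tau,t)/2}Q^+(M+|f|,F_-)(\tau)\dd\tau .
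\]
Let $y(t)=\sup_{\tau\le t}\|F_-(\tau)\|_{\infty,2k}$. We bound the kernel of $2Q^+(M,\cdot)$ by $(1-\chi_R)\bar{\mathsf k}+\chi_R\bar{\mathsf k}$ and use \eqref{Qinf}, \eqref{Schur} and \eqref{wch}. This gives
\[
y(t)\le8\Big(\frac{C_*}{2k}+C\delta\Big)y(t)+C\int_0^ty(\tau)\dd\tau .
\]
The first coefficient is at most $\frac12$ for small $\delta_0$, because $k\ge16C_*$. By Gr\"onwall's inequality, $y=0$.
\end{proof}

\section{Uniform stability of solutions}\label{S4}

The time weights in Proposition \ref{Plin} give the stability estimate directly.

\begin{proof}[Proof of Theorem \ref{T2}]
The difference $\tilde f=f-g$ solves \eqref{LP} with $H=Q(f+g,\tilde f)$. It is bounded in $\cX^{1/2}_k$, hence in $\cX^s_k$. Let $a=\frac12(s-s_0)\in[0,\frac34]$. Proposition \ref{Plin} and Lemma \ref{Lbil} give, for every $T_1$,
\[
\cN(\|\tilde f\|_{\cX^s_k})\le C\|\tilde f(0)\|_{\cX^{s_0}_{k+3}}+C\delta_1\cN(\|\tilde f\|_{\cX^s_k}).
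\]
For small $\delta_1$ we absorb the last term. Letting $T_1\to\infty$ proves \eqref{stab}.
\end{proof}

\section{Existence and stability of time-periodic and stationary solutions}\label{S5}

\subsection{Proof of Theorem \ref{T3}}
Let $\delta_0,C_0$ be the constants of Theorem \ref{T1} for $k$, and let $\delta_1$ be the constant of Theorem \ref{T2} for $k-3$ and $s$. Choose $\delta_2$ with $2\delta_2\le\delta_0$ and $2C_0\delta_2\le\delta_1$. All hypotheses are invariant under translations in time.

Let $f^n$ be the solution on $[-n,\infty)$ with $f^n(-n)=0$. Then $\|f^n(t)\|_{\cX^{1/2}_k}\le C_0\delta$. For $n'>n$, Theorem \ref{T2} with $s_0=\frac12$ and initial time $-n$ gives
\[
\|(f^{n'}-f^n)(t)\|_{\cX^s_{k-3}}\lesssim(1+t+n)^{-\frac s2+\frac14},\qquad t\ge-n .
\]
Since $s>\frac12$, the sequence $f^n$ converges in $\cX^s_{k-3}$, locally uniformly in time, to some $f_*$. By \eqref{Qinf}, the limit solves \eqref{PE} on $\R$. Fatou's lemma gives $\|f_*(t)\|_{\cX^{1/2}_k}\le C_0\delta$. If $S\ge0$, then $M+f^n\ge0$, and so $M+f_*\ge0$.

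Let $g$ be another solution on $\R$ with norm at most $C_0\delta_2$. The same estimate applies to $f_*-g$ with initial time $-n$. Letting $n\to\infty$ shows that $g=f_*$.

If $E$ and $S$ are $T$-periodic, we may take $g=f_*(\cdot+T)$, so $f_*$ is $T$-periodic. If they are independent of time, this holds for every $T$, so $f_*$ is stationary.

The first decay rate is \eqref{stab} with $s_0=\frac12$. Under the $L^p$ assumption, the Hausdorff-Young inequality gives $[(f_0-f_*(0))^\flat]_{s_0}<\infty$ for $s_0=-3(\frac1p-\frac12)$. Since $s_0\ge-\frac12>s-\frac32$, the second rate also follows from \eqref{stab}. \qed

\subsection{Proof of Theorem \ref{T4}}
We have $\dot B^{-3/2}_{2,\infty}\cap\dot H^3\hookrightarrow H^3\hookrightarrow W^{1,\infty}$, so only $\mathfrak a(E)$ has to be estimated. Let $X:I\to\R^3$ be a flight of speed $\lambda$, and put $\mathcal J=\lambda^{-1}\int_I|E(t,X(t))|\dd t$. The bound $\mathcal J\le\lambda^{-1-\gamma}\|E\|_{L^\infty}$ proves (i).

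Partition $\R^3$ into unit cubes $\mathcal Q$. The component of $\dot X$ along $v_0$ is at least $\lambda/2$. So the times at which $X$ lies in a given cube are contained in an interval of length $4/\lambda\le4$.

Suppose that $E$ is $T$-periodic. For fixed $t$, each cube contains at most $1+4/T$ of the points $X(t+nT)$. Hence
\[
\int_I|E(t,X(t))|^p\dd t=\int_0^T\sum_{n:\,t+nT\in I}|E(t,X(t+nT))|^p\dd t\le(T+4)\sup_t\sum_{\mathcal Q}\|E(t)\|_{L^\infty(\mathcal Q)}^p .
\]
By H\"older's inequality,
\begin{equation}\label{Jper}
\mathcal J\le C_T\lambda^{-1-\gamma(1-1/p)}\sup_t\Big(\sum_{\mathcal Q}\|E(t)\|_{L^\infty(\mathcal Q)}^p\Big)^{1/p}.
\end{equation}
For $p=2$, the power of $\lambda$ is nonpositive when $\gamma\ge-2$, and the sum is $O(\|E(t)\|_{H^2}^2)$. This proves (ii). For $p=\frac32$, the power is negative for every $\gamma>-3$. The Gagliardo-Nirenberg inequality on each cube gives
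\[
\sum_{\mathcal Q}\|E\|_{L^\infty(\mathcal Q)}^{3/2}\lesssim\sum_{\mathcal Q}\|E\|_{L^1(\mathcal Q)}^{1/2}\|E\|_{H^3(\mathcal Q)}\lesssim\|E\|_{L^1}^{1/2}\|E\|_{H^3}.
\]
With \eqref{Jper}, this proves the first alternative in (iv).

Finally, let $e_{\mathcal Q}=\sup_t\|E(t)\|_{L^\infty(\mathcal Q)}$. Then $\int_I|E(t,X(t))|^2\dd t\le4\lambda^{-1}\|e\|_{\ell^2}^2$, so
\[
\mathcal J\le2\lambda^{-(3+\gamma)/2}\|e\|_{\ell^2}\le2\|e\|_{\ell^2}.
\]
For a stationary force, $\|e\|_{\ell^2}\lesssim\|E\|_{H^2}$, which proves (iii). For a periodic force, $e_{\mathcal Q}\le\|E(0)\|_{L^\infty(\mathcal Q)}+\int_0^T\|\partial_tE\|_{L^\infty(\mathcal Q)}\dd t$. Minkowski's inequality then gives the second alternative in (iv). \qed

\section{Sharpness of the conditions on the potential}\label{S6}

\begin{proof}[Proof of Theorem \ref{T5}]
For each type we construct a force with a characteristic $(X(t)e_1,V(t)e_1)$ such that $X(0)=0$, $V(0)=1$, $V$ is nondecreasing and unbounded on $[0,\infty)$, and
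\begin{equation}\label{run}
\dot V\ge cV^{1-\mu}\quad\text{for large }t .
\end{equation}
Here $\mu\ge m$ can be taken as close to $m$ as we wish.

Let $\frac12<\vartheta<1$. Fix a smooth function $\chi\ge0$ on $\R$ with $\chi(r)=0$ for $r\le0$ and $\chi(r)=r^{-\vartheta}$ for $r\ge1$. Let $\eta>0$ be small. In each case, $E$ will be a second order spatial derivative of a field that is continuous in time with values in $H^{N+2}$, with norm $O(\eta)$. Thus $E\in\mathcal C(\R;\dot H^{-2}\cap H^N)$, and $\|E\|_{(N)}\le C\eta\le\varepsilon$.

\emph{Type $1$.} Take $\zeta=\Delta\zeta_0$ with $\zeta_0\in C_c^\infty(\{|x|<T/2\})$ and $\zeta(0)=1$. Put
\[
X(t)=t+\tfrac12\eta t^2,\qquad E(t,x)=\eta\zeta(x-X(t)e_1)e_1 .
\]
Then $\dot V=\eta$, which is \eqref{run} with $\mu=1$.

\emph{Type $2$.} Let $\ddot X=\eta\chi(t)$, with $X(t)=t$ for $t\le0$. With the same $\zeta$, put
\[
E(t,x)=\eta\sum_{n\in\mathbb Z}\chi(t+nT)\,\zeta\big(x-X(t+nT)e_1\big)e_1 .
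\]
This force is $T$-periodic. Since $\dot X\ge1$, the summands have disjoint supports, and so $E(t,X(t)e_1)=\ddot X(t)e_1$. The series $\sum_n\chi(t+nT)^2$ converges locally uniformly because $\vartheta>\frac12$. This gives the required bound and continuity in $H^{N+2}$ for the same sum with $\zeta_0$ in place of $\zeta$. For large $t$ we have $V\sim t^{1-\vartheta}$ and $\dot V\sim t^{-\vartheta}$. So \eqref{run} holds with $\mu=1/(1-\vartheta)$, which tends to $2$ as $\vartheta\to\frac12$.

\emph{Type $3$.} Take $\zeta=\partial_{x_2}^2\zeta_0$ with $\zeta_0\in C_c^\infty(\R^2)$ and $\zeta(0)=1$. Put
\[
E(x)=\eta\chi(x_1)\zeta(x_2,x_3)e_1 .
\]
The required bound holds because $\chi\in H^{N+2}(\R)$. Let $\ddot X=\eta\chi(X)$, with $X(t)=t$ for $t\le0$. Then $V^2=1+2\eta\int_0^X\chi\sim X^{1-\vartheta}$ and $\dot V\sim X^{-\vartheta}$ for large $t$. So \eqref{run} holds with $\mu=(1+\vartheta)/(1-\vartheta)$, which tends to $3$ as $\vartheta\to\frac12$.

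We choose $\vartheta$ so that $\gamma+\mu<0$ if $\gamma<-m$, and $\gamma+\mu<2$ if $\gamma<2-m$. This fixes the force.

Now let $F$ be as in the theorem, and suppose that $w_5F$ is bounded. For types $2$ and $3$, every delay of our characteristic by $nT$ is again a characteristic, and it starts at time zero from $(-nTe_1,e_1)$. Taking $n$ large, we may assume in all three cases that $F(0)\ge c$ near its initial point. By \eqref{run},
\[
\int_0^t\langle V\rangle^\gamma\dd\tau\le C+C\,\mathcal I(V(t)),\qquad\mathcal I(\lambda):=\int_1^\lambda u^{\gamma+\mu-1}\dd u .
\]
Since $F\ge0$ and $w_5F$ is bounded, we have $\nu[F]\le C\langle v\rangle^\gamma$ and therefore $\cT F\ge-C\langle v\rangle^\gamma F$. We integrate this inequality along nearby characteristics. On a bounded time interval the flow is continuous and preserves measure, so the resulting lower bound holds on a set of positive measure. Hence, for all $\lambda\ge2$,
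\begin{equation}\label{tail}
\operatorname*{ess\,sup}_{t>0,\ x\in\R^3,\ |v|\ge\lambda-1}F(t,x,v)\ge c\,e^{-C\mathcal I(\lambda)},
\end{equation}
with $c,C>0$ independent of $\lambda$.

If $\gamma<-m$, then $\mathcal I$ is bounded, and \eqref{tail} contradicts the boundedness of $w_5F$. This proves (i). If $\gamma<2-m$, then $\mathcal I(\lambda)=o(\lambda^2)$. A bound $F\le Ce^{-q|v|^2}$ would make $w_5F$ bounded and would then contradict \eqref{tail} for large $\lambda$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEP} L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, {\it Comm. Math. Phys.} {\bf 111} (1987) 393--407.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, Heidelberg, 2011.

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, {\it Comm. Pure Appl. Math.} {\bf 33} (1980) 651--666.

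\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian, arXiv:2207.10272.

\bibitem{CDM} J. A. Carrillo, R.-J. Duan, A. Moussa, Global classical solutions close to equilibrium to the Vlasov-Fokker-Planck-Euler system, {\it Kinet. Relat. Models} {\bf 4} (2011) 227--258.

\bibitem{CP} G. Cavalleri, S. L. Paveri-Fontana, Drift velocity and runaway phenomena for electrons in neutral gases, {\it Phys. Rev. A} {\bf 6} (1972) 327--333.

\bibitem{CIP} C. Cercignani, R. Illner, M. Pulvirenti, {\it The Mathematical Theory of Dilute Gases}, Springer, New York, 1994.

\bibitem{D1} N. Deguchi, On the stability of stationary compressible Navier-Stokes flows in 3D, {\it Math. Ann.} {\bf 390} (2024) 4361--4404.

\bibitem{D2} N. Deguchi, Stability analysis of time-periodic solutions to the Navier-Stokes-Fourier system in 3D whole space, arXiv:2601.00034.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Global weak solutions of Vlasov-Maxwell systems, {\it Comm. Pure Appl. Math.} {\bf 42} (1989) 729--757.

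\bibitem{DLNZ} R.-J. Duan, F. Li, J. Ni, Z. Zhang, Solutions to the Fokker-Planck equation with time-dependent force and source in $\R^3$, arXiv:2610.23191.

\bibitem{DLL} R.-J. Duan, Z. Li, S. Liu, Global mild solution with polynomial tail for the Boltzmann equation in the whole space, arXiv:2212.04676.

\bibitem{DN} R.-J. Duan, J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.

\bibitem{DNY} R.-J. Duan, J. Ni, T. Yang, Time-periodic solutions of the Vlasov-Poisson-Boltzmann system with a general external force in $\R^3$, arXiv:2608.05637.

\bibitem{DUYZ} R.-J. Duan, S. Ukai, T. Yang, H. Zhao, Optimal decay estimates on the linearized Boltzmann equation with time dependent force and their applications, {\it Comm. Math. Phys.} {\bf 277} (2008) 189--236.

\bibitem{FMP} G. Frosali, C. V. M. van der Mee, S. L. Paveri-Fontana, Conditions for runaway phenomena in the kinetic theory of particle swarms, {\it J. Math. Phys.} {\bf 30} (1989) 1177--1186.

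\bibitem{Gl} R. T. Glassey, {\it The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia, 1996.

\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, {\it M\'em. Soc. Math. Fr.} {\bf 153} (2017).

\bibitem{G03} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, {\it Arch. Ration. Mech. Anal.} {\bf 169} (2003) 305--353.

\bibitem{G10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, {\it Arch. Ration. Mech. Anal.} {\bf 197} (2010) 713--809.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, {\it Japan J. Appl. Math.} {\bf 7} (1990) 301--320.

\bibitem{Kim} C. Kim, Boltzmann equation with a large potential in a periodic box, arXiv:1102.4002.

\bibitem{LLZZ} Y. Lei, S. Liu, J. Zhang, H. Zhao, Time-periodic solutions of the Boltzmann equation with soft potentials in $\R^3$, arXiv:2607.04618.

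\bibitem{Se} J. Serrin, A note on the existence of periodic solutions of the Navier-Stokes equations, {\it Arch. Rational Mech. Anal.} {\bf 3} (1959) 120--122.

\bibitem{St} R. M. Strain, Optimal time decay of the non cut-off Boltzmann equation in the whole space, {\it Kinet. Relat. Models} {\bf 5} (2012) 583--613.

\bibitem{SG} R. M. Strain, Y. Guo, Exponential decay for soft potentials near Maxwellian, {\it Arch. Ration. Mech. Anal.} {\bf 187} (2008) 287--339.

\bibitem{U} S. Ukai, Time-periodic solutions of the Boltzmann equation, {\it Discrete Contin. Dyn. Syst.} {\bf 14} (2006) 579--596.

\bibitem{UY} S. Ukai, T. Yang, The Boltzmann equation in the space $L^2\cap L^\infty_\beta$: global and time-periodic solutions, {\it Anal. Appl.} {\bf 4} (2006) 263--310.

\bibitem{UYZ} S. Ukai, T. Yang, H. Zhao, Global solutions to the Boltzmann equation with external forces, {\it Anal. Appl.} {\bf 3} (2005) 157--193.

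\bibitem{V} C. Villani, A review of mathematical topics in collisional kinetic theory, in {\it Handbook of Mathematical Fluid Dynamics, Vol. I}, North-Holland, Amsterdam, 2002, 71--305.

\bibitem{Y} M. Yamazaki, The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force, {\it Math. Ann.} {\bf 317} (2000) 635--675.

\end{thebibliography}

\end{document}
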